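\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Dc}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }

\title{A short proof of sharp nonuniqueness\\ for the Vlasov--Navier--Stokes system}
\author{Claude}
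\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Li recently showed that smooth data for the Vlasov--Navier--Stokes system on $\TT^d\times\RR^d$, $d\ge2$, admit infinitely many weak solutions with velocity in $L^p_tL^\infty\cap L^1_tW^{1,q}$, whenever $p<2$ and $q<\infty$. We give a short, self-contained proof of this result and of the approximation theorem behind it. The Reynolds stress is cancelled one rank-one piece at a time by pulsed shear flows with explicit potentials. The particles are controlled in the uniform norm by Gronwall's inequality for their backward characteristics, so the distribution function comes out continuous. Two further short arguments show that the restriction $p<2$ is sharp, and that the solutions can be made strong outside a compact set of times of Hausdorff dimension zero.
\end{abstract}

\section{Introduction}

\subsection{The Vlasov--Navier--Stokes system}

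A thin spray in a viscous incompressible fluid is modelled by a particle distribution $f(t,x,v)\ge0$ and a fluid velocity $u(t,x)$, with $x\in\TT^d$, $v\in\RR^d$ and $d\ge2$. They obey the Vlasov--Navier--Stokes (VNS) system
\begin{align}
&\partial_tf+v\cdot\nabla_xf+\dv_v\big[(u-v)f\big]=0,\label{eq:V}\\
&\partial_tu-\Delta u+\dv(u\otimes u)+\nabla\pi=F[f,u]:=\int_{\RR^d}(v-u)f\dd v,\qquad \dv u=0.\label{eq:NS}
\end{align}
The drag $F$ moves momentum between the two phases, so only the sum $\int u\dd x+\iint vf\dd x\dd v$ is constant in time. Finite-energy weak solutions exist globally \cite{BDGM09}, and for $d=2$ they are unique when the kinetic datum decays suitably \cite{HMMM20}. Outside the energy class, Li \cite{Li26} proved that uniqueness fails in $L^p_tL^\infty$ for every $p<2$. Our aim is a simpler proof of Li's theorem.

\subsection{Convex integration and the drag force}

Convex integration was brought to fluid mechanics by De Lellis and Sz\'ekelyhidi \cite{DLS09}, and to the Navier--Stokes equations by Buckmaster and Vicol \cite{BV19}. Cheskidov and Luo \cite{CL22} reached the class $L^p_tL^\infty\cap L^1_tW^{1,q}$ with perturbations that are active only during short pulses. Improving on \cite{BCV22}, they also confined the singular times to a set of arbitrarily small dimension.

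The proof in \cite{Li26}, the only one we know for VNS, runs the Mikado-flow scheme of \cite{CL22} on the fluid and solves \eqref{eq:V} exactly at each stage. The change of $f$ is estimated in a dual norm. An interpolation estimate for the antidivergence kernel then turns the change of the drag into a stress, and a Volterra equation repairs the mean velocity. The distribution function is obtained as a weak limit and identified by the DiPerna--Lions theory \cite{DPL89}.

\subsection{Main results}

Throughout, $d\ge2$, $1\le p<2$ and $1\le q<\infty$. The data are a divergence-free field $u_{\rm in}\in C^\infty(\TT^d)$ and a function $0\le f_0\in C_c^\infty(\TT^d\times\RR^d)$. Weak and Leray--Hopf solutions are those of \cite{Li26}; see Definition~\ref{def:weak}.

\begin{theo}[Nonuniqueness]\label{thm:A}
Suppose that the data generate a smooth solution on $[0,t_1]$, $0<t_1\le1$. Then they generate infinitely many weak solutions on $[0,1]$ which agree with it on $[0,t_1/2]$ and have $u\in L^2_{t,x}\cap L^p_tL^\infty\cap L^1_tW^{1,q}$. Each conserves the total momentum. Its distribution function is continuous, compactly supported and renormalized, and is the only bounded solution of \eqref{eq:V} with field $u$ and datum $f_0$. Infinitely many of the solutions are not Leray--Hopf.
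\end{theo}

This contains \cite[Theorem~1.1]{Li26}. We deduce it from the approximation result Theorem~\ref{thm:main}, which contains the main theorem \cite[Theorem~2.3]{Li26}. The next two results are complements and are not used in the proof.

\begin{theo}[Sharpness]\label{thm:B}
Let $(u,f)$ and $(\hat u,\hat f)$ be weak solutions on $[a,b]\subset[0,1]$ with the same state at time $a$. If $u\in C([a,b];C^1)$ and $\hat u\in L^2(a,b;L^\infty)$, they are equal. In particular, Theorem~\ref{thm:A} has no analogue on $[0,t_1]$ for $p=2$.
\end{theo}

\begin{theo}[Intervals of regularity]\label{thm:C}
The solutions in Theorems~\ref{thm:A} and~\ref{thm:main} can be chosen with the following further property. There is a compact set $\mathcal S\subset(0,1)$ of Hausdorff dimension zero such that
\[
u\in C(K;C^1)\cap L^2(K;W^{2,s})
\]
for every compact interval $K\subset(0,1]\setminus\mathcal S$ and every $s<\infty$. Thus Theorem~\ref{thm:B} applies on each such $K$.
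\end{theo}

Theorem~\ref{thm:B} is a weak--strong version of \cite[Theorem~1.2]{Li26}. Theorem~\ref{thm:C} contains \cite[Theorem~1.3]{Li26}, where the dimension is at most a given $\varepsilon>0$. We do not treat the other results of \cite{Li26}, which concern arbitrary solutions in $L^2_tL^\infty$, rough data, and the structure of Leray solutions.

\subsection{Main ideas}

From \cite{Li26} we keep the plan of perturbing only the fluid, and the observation that the kinetic estimates must involve the Lipschitz norm of the old velocity only. From \cite{CL22} we keep the pulses in time and the corrector that accompanies them.

\paragraph{Uniform stability of the particles.} The value $f(t,x,v)$ is $e^{dt}$ times the value of $f_0$ at the foot of a characteristic. A perturbation $w$ of the velocity moves that foot by $O(\|w\|_{L^1_tL^\infty})$. Since $f_0$ is Lipschitz, $f$ changes by the same order \emph{uniformly}. The change of the drag is therefore small in a strong norm, and the distribution functions converge uniformly. This makes the weak-norm analysis of \cite[Lemma~3.3, Proposition~3.4, Lemma~3.5]{Li26} unnecessary. Uniqueness for the limiting kinetic equation follows from the speed of convergence, without the DiPerna--Lions theory.

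\paragraph{Eliminating the mean.} We iterate on the mean-zero part of the velocity. Inserting the conservation of momentum into the characteristic equations gives a globally Lipschitz differential equation of mean-field type, as in \cite{Dob79}. It determines the mean and the particles together, and takes the place of the correction step of \cite[Lemma~3.8]{Li26}.

\paragraph{One shear at a time.} We approximate the stress in $L^1$ by a sum of rank-one tensors and remove them in succession, in the manner of Nash \cite{Nas54}. Each perturbation is taken so small in $L^1$ that its products with the earlier ones are negligible. A single tensor is produced by a shear with profile $\Phi''$ and frequency $\sigma$, active during $\nu$ pulses of total length $1/\kappa$. Its gradient in $L^1_tL^q$ and the stress due to its time derivative have the sizes
\[
\kappa^{-1/2}\sigma\|\Phi'''\|_{L^q}\qquad\text{and}\qquad\nu\kappa^{1/2}\sigma^{-1}\|\Phi'\|_{L^1}.
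\]
Their product does not depend on $\kappa$ or $\sigma$, and it is small if $\Phi$ is concentrated, because $q<\infty$. So we fix $\nu$, $\Phi$ and the ratio $\kappa/\sigma^2$, and let $\sigma\to\infty$. The spatial oscillation is removed by an Airy stress function. No Mikado flows, smooth geometric lemma, bilinear antidivergence, improved H\"older inequality or Calder\'on--Zygmund estimate is needed.

Intermittent shear flows were introduced in \cite{BBV20}, and localization through potentials follows \cite{DLS09}. One direction is active at a time also in \cite{BCK24}. The closest fluid step we know is that of Huang and Zhou \cite{HZ26} for compressible flow. They too use pulsed shears and an approximate rank-one decomposition, but concentrate in a third direction, which requires $d\ge3$.

\paragraph{One global corrector.} For Theorem~\ref{thm:C} the stress must be confined to few times, although a perturbation alters the drag for ever after. In \cite[Section~6]{Li26} this is achieved by gluing local solutions in two sweeps through time. We choose the convex integration perturbation first, and then absorb its whole delayed effect by a single fixed point on $[0,1]$.

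\subsection{Structure of the paper}

In Section~\ref{sec:iteration} we state the main theorem and derive it from an iteration step. Section~\ref{sec:kinetic} treats the particles and Section~\ref{sec:NS} the fluid. These three sections are the complete proof of Theorems~\ref{thm:main} and~\ref{thm:A}, and they quote no result from the literature. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:sharp} and~\ref{sec:regint}.

\section{Weak solutions, the main theorem and the iteration}\label{sec:iteration}

\subsection{Notation}

Let $\TT^d=\RR^d/\ZZ^d$, $z=(x,v)$, $\av g=\int_{\TT^d}g\dd x$ and $a\odot b=a\otimes b+b\otimes a$. A \emph{stress} is a field of symmetric matrices, and $(\dv R)_i=\partial_jR_{ij}$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken on $(0,1)\times\TT^d$, and $\|\cdot\|_\infty$ is the supremum over all free variables. We put
\[
\|w\|_\Xc=\|w\|_{L^p_tL^\infty}+\|w\|_{L^1_tW^{1,q}},\qquad \|U\|_\Yc=\sup_t\|U(t)\|_{C^1},
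\]
and let $\Yc$ be the Banach space of fields $U\in C([0,1];C^1(\TT^d))$ with $\dv U=0$ and $\av U=0$.

We write $A\equiv B$ if $A-B$ vanishes on all divergence-free test fields in $C_c^\infty((0,1)\times\TT^d)$. Thus gradients may be dropped, but functions of $t$ alone may not. With $\Delta^{-1}$ set to zero on constants, let
\[
\PP g=g-\av g-\nabla\Delta^{-1}\dv g,\qquad \Rs g=\nabla\Delta^{-1}g+(\nabla\Delta^{-1}g)^T .
\]
Then $\Rs g$ is a stress and, by Plancherel's theorem,
\begin{equation}\label{eq:R}
\dv\Rs g\equiv\PP g\equiv g-\av g,\qquad \|\Rs g\|_1\le\|g\|_{L^1_tL^2}.
\end{equation}

For $u\in C([0,1];C^1)$, let $Z_u(s;t,z)=(X,V)$ be the solution of $\dot X=V$, $\dot V=u(s,X)-V$ which equals $z$ at $s=t$. It is $C^1$ in all variables, and its Jacobian in $z$ is $e^{d(t-s)}$. The classical solution of \eqref{eq:V} with datum $f_0$ is
\begin{equation}\label{eq:f}
f[u](t,z)=e^{dt}f_0\big(Z_u(0;t,z)\big),
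\end{equation}
the push-forward of $f_0$ by $Z_u(t;0,\cdot)$. Integrating $\frac{\mathrm d}{\mathrm ds}(e^sV)=e^su(s,X)$ gives
\begin{equation}\label{eq:supp}
|V(s;t,z)|\le e\big(|v|+\|u\|_{L^1_tL^\infty}\big)\qquad(s,t\in[0,1]).
\end{equation}
Hence the support of $f[u]$ is bounded in terms of $f_0$ and $\|u\|_{L^1_tL^\infty}$. The total momentum of the data is $P=\av{u_{\rm in}}+\iint vf_0\dd z$.

\subsection{Weak solutions}

\begin{defin}\label{def:weak}
Let $u\in L^2_{t,x}\cap L^1_tL^\infty$ be divergence-free, and let $f\ge0$ be bounded with bounded support in $v$. The pair $(u,f)$ is a \emph{weak solution} on $[0,1]$ if
\begin{align}
&\iint f_0\,\varphi(0)\dd z+\int_0^1\!\!\iint f\big(\partial_t\varphi+v\cdot\nabla_x\varphi+(u-v)\cdot\nabla_v\varphi\big)\dd z\dd t=0,\label{eq:wV}\\
&\int u_{\rm in}\cdot\phi(0)\dd x+\int_0^1\!\!\int\Big(u\cdot(\partial_t\phi+\Delta\phi)+u\otimes u:\nabla\phi+F[f,u]\cdot\phi\Big)\dd x\dd t=0\label{eq:wNS}
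\end{align}
for all $\varphi\in C_c^\infty([0,1)\times\TT^d\times\RR^d)$ and all divergence-free $\phi\in C_c^\infty([0,1)\times\TT^d)$. The same definition is used on other intervals, with initial states in $L^2\times L^\infty$. A weak solution is \emph{Leray--Hopf} if $u\in L^\infty_tL^2\cap L^2_tH^1$ and the energy $\mathcal E=\frac12\int|u|^2\dd x+\frac12\iint|v|^2f\dd z$ satisfies
\[
\mathcal E(t)+\int_0^t\Big(\int|\nabla u|^2\dd x+\iint|v-u|^2f\dd z\Big)\dd s\le\mathcal E(0)\qquad\text{for a.e.\ }t.
\]
\end{defin}

We call $f$ \emph{renormalized} if, for all $\beta\in C^1(\RR)$ and in the sense of distributions,
\begin{equation}\label{eq:ren}
\partial_t\beta(f)+\dv_z\big[(v,u-v)\beta(f)\big]=d\big(f\beta'(f)-\beta(f)\big).
\end{equation}

\subsection{The main theorem}

\begin{theo}[Main theorem]\label{thm:main}
Let $(\bar u,\bar f)$ be a smooth solution on $[0,t_0]$, $0<t_0\le1$, with data $(u_{\rm in},f_0)$. Let $\tilde u$ be any smooth divergence-free extension of $\bar u$ to $[0,1]\times\TT^d$, and let $\varepsilon\in(0,1)$. Then these data admit a weak solution $(u,f)$ on $[0,1]$ with the following properties.
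\begin{enumerate}[label=(\arabic*)]
\item $u\in L^2_{t,x}\cap L^p_tL^\infty\cap L^1_tW^{1,q}$.
\item $(u,f)=(\bar u,\bar f)$ on $[0,t_0]$.
\item $\|(u-\av u)-(\tilde u-\av{\tilde u})\|_\Xc\le\varepsilon$.
\item $0\le f\le e^d\|f_0\|_\infty$, and $f$ is continuous with compact support in $[0,1]\times\TT^d\times\RR^d$; hence $f\in C_tL^s$ for $1\le s\le\infty$. Moreover $f$ is renormalized, and no other bounded function satisfies \eqref{eq:wV} with this $u$.
\item $\av{u(t)}+\iint vf(t)\dd z=P$ for a.e.\ $t$.
\end{enumerate}
\end{theo}

If $t_0=1$, all perturbations below are zero and the argument returns $(\bar u,\bar f)$. We set $U_0=\tilde u-\av{\tilde u}\in\Yc$.

\subsection{Approximate solutions}

The following lemma, proved in Section~\ref{sec:state}, recovers everything from the mean-zero part of the velocity.

\begin{lem}[The state determined by $U$]\label{lem:state}
\begin{enumerate}[label=(\alph*)]
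\item For each $U\in\Yc$ there is exactly one $m\in C([0,1];\RR^d)$ such that $u=U+m$ and $f=f[u]$ satisfy
\begin{equation}\label{eq:mom}
m(t)+\iint vf(t)\dd z=P .
\end{equation}
Write $F=F[f,u]$ and $\rho=\int f\dd v$. Then $m\in C^1$ and $m'=\av F$. If $U=U_0$ on $[0,t_0]$, then $(u,f)=(\bar u,\bar f)$ there.
\item Let $U,\hat U\in\Yc$ with $\|U\|_\Yc\le L$ and $\|\hat U\|_{L^1_tL^\infty}\le L$. Then $\hat\rho\le C_L$ and, at every time $t$,
\begin{equation}\label{eq:stab}
|\hat m-m|+\|\hat f-f\|_\infty+\|\hat\rho-\rho\|_\infty+\big\|\hat F-F+\hat\rho\,(\hat U-U)\big\|_\infty\le C_L\int_0^t\|(\hat U-U)(s)\|_\infty\dd s ,
\end{equation}
where $C_L$ depends only on $L$ and the data.
\end{enumerate}
\end{lem}

Here and below, a hat or an index on $U$ is passed on to $m,u,f,\rho,F$. Note that (b) requires no bound on $\nabla\hat U$.

\begin{defin}\label{def:approx}
An \emph{approximate solution} consists of $U\in\Yc$ and a stress $R\in L^1_{t,x}$ such that $U=U_0$ and $R=0$ for $t\le t_0$, and
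\begin{equation}\label{eq:approx}
E[U]:=\partial_tu-\Delta u+\dv(u\otimes u)-F\equiv\dv R .
\end{equation}
\end{defin}

The field $E[U_0]$ belongs to $C([0,1];C^1)$. By Lemma~\ref{lem:state}(a) it has zero mean, and it is a gradient for $t\le t_0$. So by \eqref{eq:R} a first approximate solution is given by $U_0$ and
\begin{equation}\label{eq:R0}
R_0=\mathbf 1_{\{t>t_0\}}\,\Rs E[U_0].
\end{equation}

\subsection{The iteration}

Let $I\subset(0,1)$ be open. A \emph{Reynolds pair in $I$} consists of a vector field $w$ and a stress $S$, both in $C_c^\infty(I\times\TT^d)$, with
\begin{equation}\label{eq:pair}
\dv w=0,\qquad\av w=0,\qquad\partial_tw-\Delta w+\dv(w\otimes w)\equiv\dv S .
\end{equation}
Convex integration enters only through the next statement, which involves neither the particles nor a background flow. We put $M=2d^2$.

\begin{prop}[Navier--Stokes step]\label{prop:NS}
For every stress $R\in L^1(I\times\TT^d)$ and every $\delta>0$ there is a Reynolds pair in $I$ with
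\[
\|R+S\|_1+\|w\|_\Xc\le\delta,\qquad\|w\|_2\le M\|R\|_1^{1/2}+\delta .
\]
\end{prop}

\begin{prop}[VNS step]\label{prop:step}
For every approximate solution $(U,R)$ and every $\delta>0$ there is an approximate solution $(\hat U,\hat R)$ with
\begin{equation}\label{eq:step}
\|\hat R\|_1+\|\hat U-U\|_\Xc+\|\hat m-m\|_\infty+\|\hat f-f\|_\infty\le\delta,\qquad\|\hat U-U\|_2\le M\|R\|_1^{1/2}+\delta .
\end{equation}
\end{prop}

These are proved in Sections~\ref{sec:NS} and~\ref{sec:proofstep}, respectively.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\step{Step 1: the limit}
Starting from $(U_0,R_0)$, obtain $(U_{n+1},R_{n+1})$ from $(U_n,R_n)$ by Proposition~\ref{prop:step} with
\[
\delta_n=\varepsilon\,4^{-n-1}e^{-L_n},\qquad L_n=\max_{k\le n}\|U_k\|_\Yc .
\]
We have $\sum\delta_n\le\varepsilon$ and $\sum\delta_n^{1/2}<\infty$. By \eqref{eq:step}, $U_n\to U$ in $L^2_{t,x}$ and in the norm $\|\cdot\|_\Xc$, with $\|U-U_0\|_\Xc\le\varepsilon$. Also $m_n\to m$ and $f_n\to f$ uniformly, and $R_n\to0$ in $L^1_{t,x}$. Put $u=U+m$.

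The $u_n$ are bounded in $L^1_tL^\infty$, so by \eqref{eq:supp} all $f_n$ vanish outside one compact set. Properties (1), (2), (3), (5) and the first sentence of (4) now follow from Lemma~\ref{lem:state}(a) and \eqref{eq:f}.

\step{Step 2: the equations}
Each $f_n$ is a classical solution, so it satisfies \eqref{eq:wV} and \eqref{eq:ren} with the field $u_n$. Both identities pass to the limit. So does \eqref{eq:approx}, because $u_n\otimes u_n\to u\otimes u$ and $F_n\to F[f,u]$ in $L^1_{t,x}$. This gives \eqref{eq:wNS} for test fields that vanish near $t=0$. For test fields supported in $\{t<t_0\}$ it holds by (2). A partition of unity in time gives the general case.

\step{Step 3: uniqueness of $f$}
Since $L_n$ is nondecreasing, $\|u-u_n\|_{L^1_tL^\infty}\le\sum_{k\ge n}\delta_k\le4^{-n}e^{-L_n}$. Let $\hat f$ be any bounded solution of \eqref{eq:wV} with the field $u$, and let $\zeta\in C_c^\infty((0,1)\times\TT^d\times\RR^d)$. Lemma~\ref{lem:dual} below, applied to $(u_n,f_n)$ and $(u,\hat f)$, gives
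\[
\Big|\int_0^1\!\!\iint(\hat f-f_n)\,\zeta\dd z\dd t\Big|\le Ce^{L_n}\|u-u_n\|_{L^1_tL^\infty}\le C4^{-n},
\]
with $C$ independent of $n$. Hence $\hat f=f$.\qed

\subsection{Proof of Theorem~\ref{thm:A}}

We argue as in \cite{Li26}. Let $t_0=t_1/2$, and let $\chi\in C_c^\infty([0,t_1))$ equal $1$ on $[0,t_0]$. Choose a nonzero field $\Psi\in C_c^\infty((t_0,t_1)\times\TT^d)$ with $\dv\Psi=0$ and $\av\Psi=0$. Apply Theorem~\ref{thm:main} to $\tilde u=\chi\bar u+k\Psi$, $k\in\NN$. By (3), the norm of the resulting velocity in $L^1(0,t_1;L^2)$ tends to infinity with $k$. Hence infinitely many of these solutions are distinct. For a Leray--Hopf solution this norm is at most $(2\mathcal E(0))^{1/2}$, which excludes all large $k$.\qed

\section{Kinetic lemmas}\label{sec:kinetic}

\subsection{Characteristics}

We lift the flows to $\RR^{2d}$. Let $u,\hat u\in C([0,1];C^1)$ and $\Lambda=\|\nabla u\|_\infty$. The field $(v,u-v)$ is Lipschitz in $z$ with constant $2+\Lambda$. Gronwall's inequality gives, for $s,t\in[0,1]$ in either order,
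\begin{equation}\label{eq:flow}
|Z_{\hat u}(s;t,\hat z)-Z_u(s;t,z)|\le e^{2+\Lambda}\Big(|\hat z-z|+\Big|\int_t^s\|(\hat u-u)(\tau)\|_\infty\dd\tau\Big|\Big).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:state}}\label{sec:state}

(a) Let $Q=[0,1]^d\times B$, where the closed ball $B$ contains the velocity support of $f_0$. In the Banach space $C(Q;\RR^{2d})$ consider
\begin{equation}\label{eq:ode}
\dot X=V,\qquad\dot V=U(t,X)+m-V,\qquad m=P-\int_QVf_0\dd z,\qquad (X,V)|_{t=0}=\mathrm{id}.
\end{equation}
The right-hand side is continuous in $t$ and globally Lipschitz in $(X,V)$. So on each interval $[0,T]\subset[0,1]$ there is exactly one solution, and it is $C^1$ in time. Since $f[u]$ is the push-forward of $f_0$, the continuous solutions $m$ of \eqref{eq:mom} on $[0,T]$ correspond exactly to the solutions of \eqref{eq:ode}, through $(X,V)=Z_{U+m}(t;0,\cdot)$. This gives existence, uniqueness and $m\in C^1$.

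For any $u\in C_tC^1$,
\[
\frac{\mathrm d}{\mathrm dt}\iint vf[u]\dd z=\int_Q\big(u(t,X)-V\big)f_0\dd z=-\av{F[f[u],u]}.
\]
Hence $m'=\av F$. Finally, $\bar f=f[\bar u]$ by the method of characteristics. The last identity and the spatial mean of \eqref{eq:NS} show that $\av{\bar u}$ solves \eqref{eq:mom} on $[0,t_0]$ when $U=U_0$ there. By uniqueness $m=\av{\bar u}$ on $[0,t_0]$.

(b) Gronwall's inequality for $\sup_Q|V|$ in \eqref{eq:ode} bounds $V$, and then $m$, in terms of $\|U\|_{L^1_tL^\infty}$ and the data. The same holds for $\hat U$. So $f$ and $\hat f$ vanish for $|v|\ge C_L$, and $|u|+\hat\rho\le C_L$.

Let $\omega(t)=\int_0^t\|\hat u-u\|_\infty\dd s$. We use \eqref{eq:flow}, with $\Lambda\le L$, forward in the formula \eqref{eq:ode} for $m$ and backward in \eqref{eq:f}. Since $f_0$ is Lipschitz,
\[
|\hat m(t)-m(t)|+\|(\hat f-f)(t)\|_\infty\le C_L\,\omega(t).
\]
In particular $\omega'\le\|\hat U-U\|_\infty+C_L\omega$, whence $\omega(t)\le C_L\int_0^t\|\hat U-U\|_\infty\dd s$. This bounds the first two terms of \eqref{eq:stab}. The other two follow from the bound on the supports and the identity
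\[
\hat F-F+\hat\rho\,(\hat U-U)=\int(v-u)(\hat f-f)\dd v-\hat\rho\,(\hat m-m).
\]
This proves the lemma.\qed

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:proofstep}

Let $(w,S)$ be given by Proposition~\ref{prop:NS} for $R$ and $I=(t_0,1)$, with a tolerance $\gamma\le\min\{1,\delta\}$. Put $\hat U=U+w$ and $c=\hat m-m$. Then $\hat u=u+w+c$ and $c'=\av{\hat F-F}$. Since $\dv(c\otimes c)=0$, adding \eqref{eq:approx} and \eqref{eq:pair} and using \eqref{eq:R} gives $E[\hat U]\equiv\dv\hat R$ with
\[
\hat R=R+S+w\odot(u+c)+c\odot u-\Rs(\hat F-F).
\]
Every term vanishes for $t\le t_0$. Lemma~\ref{lem:state}(b), with $L=\|U\|_\Yc+1$, gives
\[
\|c\|_\infty+\|\hat f-f\|_\infty+\|\hat F-F\|_{L^1_tL^\infty}\le C_L\|w\|_{L^1_tL^\infty}\le C_L\gamma .
\]
Hence $\|\hat R\|_1\le C_L\gamma$, and \eqref{eq:step} holds for small $\gamma$.\qed

\subsection{Comparison with a bounded weak solution}

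The following is the usual duality argument, a variant of \cite[Lemma~3.2]{Li26}. We need it only for uniqueness statements.

\begin{lem}\label{lem:dual}
Let $[a,b]\subset[0,1]$, $u\in C([a,b];C^1)$ and $\hat u\in L^1(a,b;L^\infty)$. Let $f,\hat f$ be bounded weak solutions of \eqref{eq:V} with these fields and the same datum at time $a$. Let $\zeta$ and $\nabla_z\zeta$ be continuous, with compact support in $[a,b)\times\TT^d\times\{|v|\le r\}$. Then
\[
\Big|\int_a^b\!\!\iint(\hat f-f)\,\zeta\dd z\dd t\Big|\le Ce^{\|\nabla u\|_\infty}\|\hat f\|_\infty\|\hat u-u\|_{L^1_tL^2}\|\nabla_z\zeta\|_{L^1_tL^2},
\]
where $C$ depends only on $d$, $r$ and an upper bound for $\|u\|_{L^1_tL^\infty}$.
\end{lem}

\begin{proof}
The function $\varphi(t,z)=-\int_t^b\zeta(s,Z_u(s;t,z))\dd s$ is $C^1$ and solves
\[
\partial_t\varphi+v\cdot\nabla_x\varphi+(u-v)\cdot\nabla_v\varphi=\zeta .
\]
It vanishes near $t=b$ and, by \eqref{eq:supp}, for $|v|>e(r+\|u\|_{L^1_tL^\infty})$. By mollification it is admissible in \eqref{eq:wV}. Subtracting the two weak formulations, we find
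\[
\int_a^b\!\!\iint(\hat f-f)\,\zeta\dd z\dd t=-\int_a^b\!\!\iint\hat f\,(\hat u-u)\cdot\nabla_v\varphi\dd z\dd t .
\]
By \eqref{eq:flow} and the formula for the Jacobian, $\|\nabla_v\varphi(t)\|_{L^2}\le C_de^{\|\nabla u\|_\infty}\|\nabla_z\zeta\|_{L^1_tL^2}$. Now apply the Cauchy--Schwarz inequality on the support of $\varphi(t)$.
\end{proof}

\section{The Navier--Stokes step}\label{sec:NS}

Let $\Xi$ consist of the $d^2$ unit vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. Since $d\ge2$, each $\xi\in\Xi$ is orthogonal to some $\eta\in\Xi$.

\subsection{Profiles}

Fix $\theta\in C_c^\infty((0,1))$ with $\int(\theta'')^2=1$. For $\mu\ge1$, let $\Phi$ be the $1$-periodic function equal to $\mu^{-3/2}\theta(\mu y)$ on $[0,1]$. Over one period,
\begin{equation}\label{eq:Phi}
\|\Phi''\|_{L^2}=1,\qquad\|\Phi'\|_{L^1}\le C\mu^{-3/2},\qquad\|\Phi'''\|_{L^q}\le C\mu^{3/2-1/q}.
\end{equation}
By the first identity there is a smooth $1$-periodic function $H$ with $H''=(\Phi'')^2-1$.

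The time profile is that of \cite{CL22}. For $\nu\in\NN$ and $\kappa\ge1$, let $g$ be the $1/\nu$-periodic function equal to $\kappa^{1/2}\theta''(\kappa\nu t)$ on $[0,1/\nu]$. Let $h(t)=\int_0^t(g^2-1)$. The mean of $g^2$ over a period is $1$, and on $(0,1)$ we have
\begin{equation}\label{eq:g}
\|g\|_{L^r}\le C\kappa^{1/2-1/r}\quad(1\le r\le2),\qquad\|g'\|_{L^1}\le C\nu\kappa^{1/2},\qquad|h|\le1/\nu .
\end{equation}

\subsection{A rank-one stress}

\begin{lem}\label{lem:rankone}
Let $\xi\in\Xi$, $a\in C_c^\infty(I\times\TT^d)$ and $A=a^2\,\xi\otimes\xi$. For every $\delta>0$ there is a Reynolds pair in $I$ with
\[
\|S-A\|_1+\|w\|_\Xc\le\delta,\qquad\|w\|_2\le\|a\|_2+\delta .
\]
\end{lem}

\begin{proof}
\textit{Step 1: the pair.} Choose $\eta\in\Xi$ orthogonal to $\xi$. Let $D=\xi\,\partial_\eta-\eta\,\partial_\xi$ be the rotated gradient in the plane of $\xi$ and $\eta$, and let $D^2\phi$ denote the matrix $(D_iD_j\phi)$. Every smooth scalar function $\phi$ satisfies $\dv D\phi=0$, and consequently
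\begin{equation}\label{eq:alg}
\dv(\eta\odot D\phi)=\partial_\eta D\phi,\qquad\dv D^2\phi=0 .
\end{equation}
Take $\nu\in\NN$ and a large $\sigma>0$ with $\sigma\eta\in\ZZ^d$, and use the profiles with
\begin{equation}\label{eq:par}
\mu=\nu^{3q},\qquad\kappa^{1/2}=\sigma\mu^{3/2}\nu^{-2}.
\end{equation}
Define
\begin{gather*}
\phi=\sigma^{-2}a\,\Phi(\sigma\eta\cdot x),\qquad\psi=\sigma^{-2}a^2H(\sigma\eta\cdot x),\\
w=w_1+w_2,\qquad w_1=g\,\partial_\eta D\phi,\qquad w_2=-h\,\PP\dv A,
\end{gather*}
and
\begin{equation}\label{eq:S}
S=A+\partial_t(g\,\eta\odot D\phi)-h\,\partial_tA-(\nabla w+\nabla w^T)+\big[w\otimes w-g^2(A+D^2\psi)\big].
\end{equation}
Both $w$ and $S$ lie in $C_c^\infty(I\times\TT^d)$, $S$ is symmetric, $\dv w=0$ and $\av w=0$. By \eqref{eq:alg} and $h'=g^2-1$,
\[
\partial_tw_1=\dv\partial_t(g\,\eta\odot D\phi),\qquad\partial_tw_2\equiv\dv\big(A-g^2A-h\,\partial_tA\big),\qquad\dv(g^2D^2\psi)=0 .
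\]
Also $\Delta w=\dv(\nabla w+\nabla w^T)$. Hence $(w,S)$ is a Reynolds pair.

\step{Step 2: leading terms}
The constants $C$ below depend on $a$, but not on $\nu$ or $\sigma$. The symbols $O$ and $o$ refer to $\sigma\to\infty$ with $\nu$ fixed. In this limit $\Phi$, $H$ and $\kappa^{1/2}/\sigma$ do not change. By the Leibniz rule, uniformly in $(t,x)$,
\begin{equation}\label{eq:lead}
\begin{aligned}
\sigma D\phi&=a\,\Phi'\,\xi+O(\sigma^{-1}),&\qquad\partial_tD\phi&=O(\sigma^{-1}),\\
\partial_\eta D\phi&=a\,\Phi''\,\xi+O(\sigma^{-1}),&\sigma^{-1}\nabla\partial_\eta D\phi&=a\,\Phi'''\,\xi\otimes\eta+O(\sigma^{-1}),\\
A+D^2\psi&=(a\,\Phi'')^2\,\xi\otimes\xi+O(\sigma^{-1}).
\end{aligned}
\end{equation}
The profiles are evaluated at $\sigma\eta\cdot x$. Their Lebesgue norms are still given by \eqref{eq:Phi}, since $x\mapsto\sigma\eta\cdot x$ maps $\TT^d$ to $\TT$ preserving measure.

\step{Step 3: estimates}
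By \eqref{eq:g}, $\|w_2\|_\Yc+\|h\,\partial_tA\|_\infty\le C/\nu$. By \eqref{eq:Phi}, \eqref{eq:g}, \eqref{eq:par} and \eqref{eq:lead},
\begin{align*}
\|w_1\|_{L^p_tL^\infty}&=O(\kappa^{1/2-1/p})=o(1),\\
\|\nabla w_1\|_{L^1_tL^q}&\le C\kappa^{-1/2}\sigma\,\mu^{3/2-1/q}+o(1)=C/\nu+o(1),\\
\|\partial_t(g\,\eta\odot D\phi)\|_1&\le C\nu\kappa^{1/2}\sigma^{-1}\mu^{-3/2}+o(1)=C/\nu+o(1).
\end{align*}
The first line is where $p<2$ is used. It follows that
\[
\|w\|_\Xc+\|w\otimes w-w_1\otimes w_1\|_1\le C/\nu+o(1).
\]
Next, \eqref{eq:lead} and $\int_0^1g^2=1$ give
\begin{equation}\label{eq:quad}
\big\|w_1\otimes w_1-g^2(A+D^2\psi)\big\|_1=o(1).
\end{equation}
All terms of \eqref{eq:S} are now estimated, and $\|S-A\|_1\le C/\nu+o(1)$.

Finally, take the trace in \eqref{eq:quad} and integrate. Since $\av{D^2\psi}=0$ and $g^2=1+h'$,
\[
\|w_1\|_2^2=\iint g^2a^2\dd x\dd t+o(1)=\|a\|_2^2-\iint h\,\partial_t(a^2)\dd x\dd t+o(1)\le\|a\|_2^2+C/\nu+o(1).
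\]
It remains to choose $\nu$ large, and then $\sigma$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:NS}}

We have $\sum_{\xi\in\Xi}\xi\otimes\xi=d\,\mathrm{Id}$ and $R=\sum_{\xi\in\Xi}\ell_\xi\,\xi\otimes\xi$, where $\ell_\xi=R_{ii}$ for $\xi=e_i$ and $\ell_\xi=\pm R_{ij}$ for $\xi=(e_i\pm e_j)/\sqrt2$. Therefore
\[
d|R|\,\mathrm{Id}-R=\sum_{\xi\in\Xi}\big(|R|-\ell_\xi\big)\,\xi\otimes\xi,\qquad0\le|R|-\ell_\xi\le2|R| .
\]
Enumerate $\Xi$ as $\xi_1,\dots,\xi_{d^2}$ and let $\gamma>0$. Approximate $(|R|-\ell_{\xi_k})^{1/2}$ in $L^2$ by $a_k$, and $d|R|$ in $L^1$ by $\pi$, with $a_k,\pi\in C_c^\infty(I\times\TT^d)$, so that
\[
\Big\|R+\sum_ka_k^2\,\xi_k\otimes\xi_k-\pi\,\mathrm{Id}\Big\|_1\le\gamma,\qquad\|a_k\|_2\le2\|R\|_1^{1/2}+\gamma .
\]
For $k=1,\dots,d^2$ in turn, let $(w^k,S^k)$ be given by Lemma~\ref{lem:rankone} for $(\xi_k,a_k)$, with tolerance $\gamma/(1+\sum_{j<k}\|w^j\|_\infty)$. Then $\|w^j\odot w^k\|_1\le2\gamma$ for $j<k$. The fields
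\[
w=\sum_kw^k,\qquad S=\sum_kS^k+\sum_{j<k}w^j\odot w^k-\pi\,\mathrm{Id}
\]
form a Reynolds pair in $I$. They satisfy $\|R+S\|_1+\|w\|_\Xc\le C_d\gamma$ and $\|w\|_2\le M\|R\|_1^{1/2}+C_d\gamma$. Take $\gamma=\delta/C_d$.\qed

\medskip
This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:A}.

\section{Sharpness: proof of Theorem~\ref{thm:B}}\label{sec:sharp}

We argue by duality, in the spirit of \cite{LM01}, but only with the heat equation. Let $W=\hat u-u$ and $T\in(a,b]$. For a divergence-free $G\in C_c^\infty((a,T)\times\TT^d)$ put $\phi(t)=\int_t^Te^{(s-t)\Delta}G(s)\dd s$. This is an admissible test field, and $\partial_t\phi+\Delta\phi=-G$. The Cauchy--Schwarz inequality for each Fourier mode gives $\sup_t\|\phi(t)\|_{H^1}\le C\|G\|_2$.

Let $\hat\rho=\int\hat f\dd v$, and let $\chi\in C_c^\infty(\RR^d)$ equal $1$ on the velocity supports of $f$ and $\hat f$. Put $\zeta=\chi(v)\,(v-u)\cdot\phi$. Subtracting the two identities \eqref{eq:wNS} gives
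\[
\int_a^T\!\!\int W\cdot G=\int_a^T\!\!\int\Big((W\otimes\hat u+u\otimes W):\nabla\phi-\hat\rho\,W\cdot\phi\Big)+\int_a^T\!\!\iint(\hat f-f)\,\zeta .
\]
Here $\hat\rho$ is bounded and $\|\nabla_z\zeta(t)\|_{L^2}\le C\|\phi(t)\|_{H^1}$. We bound the last term by Lemma~\ref{lem:dual} on $[a,T]$ and take the supremum over $G$. Since $\dv W=0$,
\[
\|W\|_{L^2((a,T)\times\TT^d)}\le\int_a^T\alpha(t)\|W(t)\|_{L^2}\dd t,\qquad\alpha=C\big(1+\|\hat u(t)\|_\infty\big)\in L^2(a,b),
\]
with $C$ independent of $T$. If $W=0$ on $(a,T_0)$, the Cauchy--Schwarz inequality shows that $W=0$ on $(a,T)$ as long as $\|\alpha\|_{L^2(T_0,T)}<1$. Starting from $T_0=a$, we reach $b$ in finitely many steps. Thus $\hat u=u$, and then $\hat f=f$ by Lemma~\ref{lem:dual}.\qed

\section{Intervals of regularity}\label{sec:regint}

\subsection{Two linear estimates}

Let $\Dc G(t)=\int_0^te^{(t-s)\Delta}\PP G(s)\dd s$. We use two classical facts.
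\begin{enumerate}[label=(L\arabic*)]
\item $\|e^{t\Delta}\PP G\|_{C^1}\le Ct^{-1/2}\|G\|_\infty$. This follows from the integrability of the gradient of the Oseen kernel \cite[Chapter~11]{LR02}, and from $\av{\PP G}=0$.
\item For $1<s<\infty$, the operator $\Dc$ is bounded from $L^s_{t,x}$ to $L^s_tW^{2,s}$. This is maximal regularity for the heat equation \cite[Chapter~IV]{LSU68}, combined with the boundedness of $\PP$ on $L^s$.
\end{enumerate}
By (L1), H\"older's inequality and the density of smooth fields, $\Dc$ is bounded from $L^3(0,1;C(\TT^d))$ to $\Yc$. For the equivalent norms $\|W\|_{(\lambda)}=\sup_te^{-\lambda t}\|W(t)\|_{C^1}$, $\lambda>0$, (L1) gives
\begin{equation}\label{eq:weight}
\|\Dc G\|_{(\lambda)}\le C\lambda^{-1/2}\sup_te^{-\lambda t}\|G(t)\|_\infty .
\end{equation}

\subsection{The localized step}

An approximate solution is \emph{carried by} an open set $I\subset(t_0,1)$ if $R\in L^3(0,1;C^1)$ and $R(t)=0$ for $t\notin I$. The operator $\Rs$ is bounded on $C^1$, because the gradient of the periodic Green function is integrable. So by \eqref{eq:R0}, $(U_0,R_0)$ is carried by $I_0=(t_0,1)$.

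\begin{prop}\label{prop:loc}
Let $(U,R)$ be carried by $I$, and let $\delta\in(0,1)$. There is an approximate solution $(\hat U,\hat R)$ satisfying \eqref{eq:step} and carried by an open set $\hat I$, such that:
\begin{enumerate}[label=(\roman*)]
\item the closure of $\hat I$ lies in $I$, and it is covered by finitely many intervals $J_i$ with $\sum_i|J_i|^\delta\le\delta$;
\item $\|(\hat U-U)(t)\|_{C^1}\le\delta$ for $t\notin\hat I$.
\end{enumerate}
\end{prop}

\begin{proof}
We look for $\hat U=U+w+W$, where $w$ comes from Proposition~\ref{prop:NS} and $W$ is a corrector.

\step{Step 1: the equation of the corrector}
Let $w,W\in\Yc$ with $\|w\|_\Xc\le1$ and $\|W\|_\Yc\le1$. Let hats refer to $\hat U=U+w+W$, and put $y=W+\hat m-m$, so that $\hat u=u+w+y$. Define
\[
N_w(W)=\hat F-F+\hat\rho\,w-\dv(u\odot y+y\otimes y).
\]
As in \cite{Li26}, the instantaneous drag $-\hat\rho w$ is set apart; it will go into the stress. Lemma~\ref{lem:state}(b), with $L=\|U\|_\Yc+2$, gives
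\begin{equation}\label{eq:N1}
\|N_w(W)(t)\|_\infty\le C_U\Big(\|w\|_\Xc+\sup_{s\le t}\|W(s)\|_{C^1}\Big),
\end{equation}
where $C_U$ does not depend on $w$. Applied to $U+w+W_1$ and $U+w+W_2$, with $L=\|U+w\|_\Yc+1$, the same lemma gives
\begin{equation}\label{eq:N2}
\|(N_w(W_1)-N_w(W_2))(t)\|_\infty\le C_{U,w}\sup_{s\le t}\|(W_1-W_2)(s)\|_{C^1}.
\end{equation}
By \eqref{eq:weight} and \eqref{eq:N1} we can fix $\lambda$, depending on $U$ but not on $w$, such that
\begin{equation}\label{eq:N3}
\|\Dc N_w(W)\|_{(\lambda)}\le\tfrac13\big(\|w\|_\Xc+\|W\|_{(\lambda)}\big).
\end{equation}
Let $\gamma\in(0,\delta)$ be small, and put $r=\gamma e^{-\lambda}$.

\step{Step 2: concentration of the stress}
Approximate $R$ in $L^3_tC^1$ by a stress $R^\flat\in C_c^\infty(I\times\TT^d)$. Put $\tilde R=g^2R^\flat$, with $g$ and $h$ as in \eqref{eq:g}. For $G=\dv R^\flat$,
\[
\Dc\big((g^2-1)G\big)=h\,\PP G-\Dc\big(h(\partial_t-\Delta)G\big),
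\]
since both sides solve the same heat equation with zero datum. The right-hand side is at most $C/\nu$ in $\Yc$. Since $t\mapsto\|R^\flat(t)\|_{L^1}$ is Lipschitz, an integration by parts also gives $\|\tilde R\|_1\le\|R^\flat\|_1+C/\nu$. Here $C$ depends only on $R^\flat$. Choosing first $R^\flat$ and then $\nu$, we obtain, for all $\kappa\ge1$,
\begin{equation}\label{eq:conc}
\|\Dc\dv(\tilde R-R)\|_\Yc\le r/3,\qquad\|\tilde R\|_1\le\|R\|_1+\gamma^2 .
\end{equation}
The support of $\tilde R$ in time is a compact subset of $I$, contained in $\nu$ open intervals $J_i$ of length $1/(\nu\kappa)$. Fix $\kappa$ with $\nu(\nu\kappa)^{-\delta}\le\delta$. A small open neighbourhood $\hat I$ of this support then satisfies (i).

\step{Step 3: the fixed point}
Let $(w,S)$ be given by Proposition~\ref{prop:NS} for $\tilde R$ and $\hat I$, with tolerance $r$. Consider the map
\[
W\longmapsto\Dc\big[\dv(\tilde R-R)+N_w(W)\big]
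\]
on the closed set of all $W\in\Yc$ with $W=0$ on $[0,t_0]$ and $\|W\|_{(\lambda)}\le r$. On this set $\|W\|_\Yc\le\gamma$, and $N_w(W)=0$ on $[0,t_0]$ by \eqref{eq:stab}. By \eqref{eq:N3} and \eqref{eq:conc}, the set is mapped into itself. By \eqref{eq:weight} and \eqref{eq:N2}, the map is a contraction for $\|\cdot\|_{(\lambda')}$ if $\lambda'$ is large; $\lambda'$ may depend on $w$. Let $W$ be the fixed point.

\step{Step 4: the new stress}
By Lemma~\ref{lem:state}(a), $\av{N_w(W)}=(\hat m-m)'+\av{\hat\rho w}$. The equation of $W$ therefore reads
\[
\partial_ty-\Delta y+\dv(u\odot y+y\otimes y)-(\hat F-F)\equiv\dv\big(\tilde R-R+\Rs(\hat\rho w)\big).
\]
Adding \eqref{eq:approx} and \eqref{eq:pair}, we get $E[\hat U]\equiv\dv\hat R$ with
\[
\hat R=\tilde R+S+w\odot(u+y)+\Rs(\hat\rho w).
\]
This stress lies in $C([0,1];C^1)$, vanishes for $t\notin\hat I$, and satisfies $\|\hat R\|_1\le C_U\gamma$. Moreover $\|w\|_\Xc\le\gamma$, $\|W\|_\Yc\le\gamma$ and $\|w\|_2\le M\|R\|_1^{1/2}+(M+1)\gamma$. Together with \eqref{eq:stab}, this gives \eqref{eq:step} for small $\gamma$. Outside $\hat I$ we have $\hat U-U=W$, which gives (ii).
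\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Repeat Section~\ref{sec:proofmain} with Proposition~\ref{prop:loc} in place of Proposition~\ref{prop:step}. The pairs $(U_n,R_n)$ are carried by open sets $I_n$ with $\overline{I_{n+1}}\subset I_n$. Let $\mathcal S=\bigcap_{n\ge1}\overline{I_n}$, a compact subset of $(t_0,1)$. Given $s>0$, for all large $n$ property (i) provides a cover of $\mathcal S$ with $\sum_i|J_i|^s\le\delta_n$. Hence $\mathcal H^s(\mathcal S)=0$.

Let $K=[a,b]\subset(0,1]\setminus\mathcal S$, and choose $a'\in(0,a)$ such that $K'=[a',b]$ still avoids $\mathcal S$. By compactness, $K'$ is disjoint from $I_n$ for large $n$. By (ii), $u_n\to u$ in $C(K';C^1)$. In particular $F[f,u]-u\cdot\nabla u$ is bounded on $K'\times\TT^d$.

Let $\chi(t)$ be smooth, equal to $0$ for $t\le a'$ and to $1$ for $t\ge a$. By \eqref{eq:wNS}, the field $U=u-\av u$ satisfies
\[
\chi U=\Dc\big[\chi\,(F[f,u]-u\cdot\nabla u)+\chi'U\big]\qquad\text{on }[0,b].
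\]
By (L2), $u\in L^s(K;W^{2,s})$ for $2\le s<\infty$. Finally, $u$ and $f$ are continuous on $K'$, so their restriction to $K$ is a weak solution with initial state $(u(a),f(a))$, and Theorem~\ref{thm:B} applies to it.\qed

\end{document}
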